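\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }

\begin{document}
\title{Games on a Circle and \\ Hook Length Polynomials for Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} Du and Liu showed that the hook length
polynomials of $m$-ary trees and of plane forests have a binomial
form. We prove each of their two formulas by a single double count
of the ways to merge neighbouring rooms on a circle. The proofs use
no generating functions, no Lagrange inversion and no recurrence for
the polynomials. They also show directly why ternary trees and plane
forests have the same polynomial.

\section{Introduction}

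Postnikov \cite{Post} found that
\begin{equation}\label{post}
\frac{n!}{2^n}\sum_{T}\prod_{v}\left(1+\frac{1}{h_v}\right)=(n+1)^{n-1}.
\end{equation}
Here $T$ is a complete binary tree with $n$ internal vertices, $v$
is one of these vertices, and the hook length $h_v$ counts the
internal vertices weakly below $v$. Combinatorial proofs are due to
Chen and Yang \cite{CY} and to Seo \cite{Seo}.

Lascoux conjectured a version of (\ref{post}) with a free parameter.
Du and Liu \cite{DL} proved it and extended it to $(m+1)$-ary trees,
in the form
\begin{equation}\label{main}
\sum_{T}\prod_{v}\frac{(mh_v+1)x+1-h_v}{(m+1)h_v}
=\frac{1}{mn+1}\binom{(mn+1)x}{n}.
\end{equation}
They called the value of the right side at $x=k$ the $(k,m)$-Catalan
number $C_{k,m}(n)$, and they obtained a companion formula for plane
forests. Their proof of (\ref{main}) counts an auxiliary family of
trees by Lagrange inversion and then matches two recurrences.

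Several other proofs are known. The shortest remove the root of $T$
and handle the resulting convolution through the series
$C=(1+zC^m)^x$, whose coefficients come from Lagrange inversion; see
Hivert, Novelli and Thibon \cite{HNT}, and the expansion technique of
Han \cite{Han} and Chen, Gao and Guo \cite{CGG}. Gessel and Seo
\cite{GS} pass to labelled trees counted by proper vertices and solve
a differential equation. Liu \cite{Liu} treats arbitrary degree
sequences, and has a bijective proof that combines a change of
variable, colored labelled forests and a recursively defined
bijection.

We read (\ref{main}) as it stands. Arrange $mn+1$ rooms in a circle,
with $x$ beads in each. Merge $m+1$ consecutive rooms, take a bead out
of the new room, and repeat until one room is left. If we choose the
bead first at each step, we get the right side of (\ref{main}). If we
choose the merges first, they form a tree, the numerator
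$(mh_v+1)x+1-h_v$ is the number of beads available at $v$, and we get
the left side. The only other ingredient is the classical count of the
linear extensions of a tree, whose short proof we include.

Two ideas here are borrowed. Closing a row into a circle and dividing
by the rotations is Pollak's argument for parking functions (see
\cite{Rio}). Counting merging sequences in two ways is Pitman's method
for Cayley's formula \cite{Pit}. Circular parking was related to
coalescence by Chassaing and Louchard \cite{CL}. The closest work we
know is that of Nadeau \cite{Nad}, who applies Pollak's argument to
cars that may go left or right and encodes the process by labelled
binary trees; for $m=1$ our merging process is a variant of his. What
we add is the drawing of beads without replacement, which produces the
polynomial weights, and the moves suited to $(m+1)$-ary trees and to
plane forests.

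Section 2 defines the merging game and counts it beads first.
Section 3 counts it trees first, which proves (\ref{main}). Section 4
proves the forest formula with a restricted move and answers a question
from the end of \cite{DL}.

\section{$(k,m)$-Games and $(k,m)$-Catalan numbers}

All our trees are rooted plane trees, and a {\it plane forest} is a
sequence of such trees. In a forest, the {\it hook length} $h_v$ is the
number of vertices weakly below $v$. A {\it schedule} of a forest is a
listing of its vertices in which every vertex comes after its children.
The following fact is in Knuth \cite[\S 5.1.4, Ex.~20]{Knuth}.

\begin{lem}\label{sched}
A forest $F$ with $n$ vertices has $n!/\prod_v h_v$ schedules.
\end{lem}

\pf This is clear for $n=0$. Otherwise a schedule consists of a
schedule of $F-r$ followed by $r$, for some root $r$. Deleting $r$
changes no other hook length. By induction there are
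$\sum_r (n-1)!\,h_r/\prod_v h_v$ schedules, and $\sum_r h_r=n$. \qed

Fix integers $m\ge 0$ and $k\ge n\ge 1$, and put $N=mn+1$. Divide a
circle into $N$ equal {\it cells} by $N$ {\it walls}, and place $k$
distinguishable {\it beads} in each cell. Walls will be knocked down as
we play. At any moment, the arcs between successive standing walls are
called {\it rooms}.

\begin{defn}
A {\rm move} consists of choosing rooms $R_0,R_1,\ldots,R_m$ that are
consecutive in clockwise order, removing one bead from their union,
and knocking down the wall from $R_{j-1}$ to $R_j$ for each
$1\le j\le m$. A $(k,m)${\rm -game of order} $n$ is a sequence of $n$
moves.
\end{defn}

After $i$ moves there are $m(n-i)+1$ walls and as many rooms. Thus
there are at least $m+1$ rooms before every move, and exactly one wall
survives the game. Fix a wall $w$, and call a game {\it anchored} if
$w$ is the survivor.

\begin{lem}\label{first}
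The number of anchored $(k,m)$-games of order $n$ is
\[
(m+1)^n\,n!\,C_{k,m}(n),\qquad\mbox{where}\quad
C_{k,m}(n)=\frac{1}{N}\binom{Nk}{n}.
\]
\end{lem}

\pf After $i$ moves, $Nk-i$ beads remain. To specify the next move,
choose any one of them and any $j\in\{0,\ldots,m\}$, and let $R_j$ be
the room containing that bead. This gives
$(m+1)^n\prod_{i=0}^{n-1}(Nk-i)$ games. By rotational symmetry, each of
the $N$ walls survives in the same number of games. \qed

\section{Games and hook length polynomials for $m$-ary trees}

Let $\mathcal T_{m+1}(n)$ be the set of trees with $n$ internal
vertices, each having exactly $m+1$ children. Such a tree $T$ has
$mn+1$ leaves. Its hook lengths and schedules are taken to be those of
the tree $\mathcal I(T)$ formed by its internal vertices. Following
\cite{DL}, write
\[
H_{n,m+1}(x)=\sum_{T\in\mathcal T_{m+1}(n)}\ \prod_{v\in\mathcal I(T)}
\frac{(mh_v+1)x+1-h_v}{(m+1)h_v}.
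\]

\begin{theo}[Du and Liu]\label{trees}
For all $m,n\ge 0$,
\[
H_{n,m+1}(x)=\frac{1}{mn+1}\binom{(mn+1)x}{n}.
\]
\end{theo}

For an example of the count behind this theorem, take $m=1$ and $n=3$,
and cut the circle at $w$ to get a row of four cells. The merges
\[
a\,|\,b\,|\,c\,|\,d\ \longrightarrow\ a\,|\,b\,|\,cd\
\longrightarrow\ ab\,|\,cd\ \longrightarrow\ abcd
\]
follow one of the two schedules of the tree $((ab)(cd))$. They offer
$2k$, $2k$ and $4k-2$ beads in turn. Each of the other four binary
trees has one schedule, which offers $2k$, $3k-1$ and $4k-2$ beads. The
total is
\[
2\,(2k)^2(4k-2)+4\,(2k)(3k-1)(4k-2)=2^3\,3!\cdot\frac14\binom{4k}{3},
\]
as Lemma \ref{first} requires. The general case is no different.

\begin{lem}\label{second}
The number of anchored $(k,m)$-games of order $n$ is
\[
\sum_{T\in\mathcal T_{m+1}(n)}\frac{n!}{\prod_v h_v}
\prod_{v}\bigl((mh_v+1)k+1-h_v\bigr)=(m+1)^n\,n!\,H_{n,m+1}(k).
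\]
\end{lem}

\pf Cut the circle at $w$. The anchored games are those in which every
move merges $m+1$ consecutive rooms of the resulting row.

First ignore the beads. Take the cells as leaves, and regard each new
room as the parent of the $m+1$ rooms merged to form it. One room is
left at the end, so we obtain a tree $T\in\mathcal T_{m+1}(n)$, and the
order of the moves is a schedule of $T$. Conversely, given $T$ and a
schedule, identify the leaves with the cells from left to right. When
the turn of a vertex comes, its children are consecutive rooms, and we
merge them. So the sequences of merges correspond bijectively to trees
with a schedule, and Lemma \ref{sched} counts the schedules of each
tree.

Now choose the beads. The room formed at move $v$ consists of the
$mh_v+1$ leaves below $v$. The $h_v-1$ moves strictly below $v$ have
each taken one bead from these cells. Any other earlier move is
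neither above nor below $v$, so it took place in other cells. Whatever
the earlier choices were, move $v$ therefore has $(mh_v+1)k-(h_v-1)$
beads to choose from. \qed

\noindent{\it Proof of Theorem \ref{trees}:} For $n=0$ both sides are
$1$. For $n\ge1$, Lemmas \ref{first} and \ref{second} show that the two
polynomials agree at every integer $k\ge n$, so they are equal. \qed

The form conjectured by Lascoux for $m=1$, and proved for all $m$ in
\cite{DL}, follows by substitution.

\begin{coro}
\[
\sum_{T\in\mathcal T_{m+1}(n)}\ \prod_{v\in\mathcal I(T)}
\left(y+\frac1{h_v}\right)
=\frac{1}{(mn+1)\,n!}\prod_{i=0}^{n-1}\bigl((mn+1)(y+1)-i(m-y)\bigr).
\]
\end{coro}

\pf Put $x=(y+1)/(m-y)$ in Theorem \ref{trees} and multiply by
$(m-y)^n$. Both sides become polynomials in $y$, so the identity holds
at $y=m$ too. \qed

The case $m=y=1$ is Postnikov's identity (\ref{post}).

\section{Games and hook length polynomials for plane forests}

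Let $\mathcal F(n)$ be the set of plane forests with $n$ vertices. Here
all vertices count towards the hook lengths, and the polynomial studied
in \cite{DL} is
\[
H_n(x)=\sum_{F\in\mathcal F(n)}\ \prod_{v\in F}
\frac{(2h_v-1)x+1-h_v}{h_v}.
\]

\begin{theo}[Du and Liu]\label{forests}
For all $n\ge0$,
\[
H_n(x)=\frac1{2n+1}\binom{(2n+1)x}{n}.
\]
\end{theo}

Take $m=2$, so that $N=2n+1$. Call a $(k,2)$-game {\it centered} if the
bead always comes from the middle room $R_1$. In other words, each move
removes a bead and knocks down both walls of the room that held it.

\begin{lem}\label{third}
The number of anchored centered games of order $n$ is $n!\,H_n(k)$.
\end{lem}

\pf Cut the circle at $w$. The other $2n$ walls lie in a row and fall
in pairs. A pair can fall exactly when all the walls between its two
members have fallen. So the possible sequences of pairs are the
noncrossing pairings of the $2n$ walls, listed so that each pair comes
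after those nested inside it. Read each pair as matching parentheses. A
noncrossing pairing is then a plane forest $F\in\mathcal F(n)$, in
which the vertices below a pair are the pairs nested inside it, and the
listing is a schedule of $F$. There are $n!/\prod_v h_v$ of these for
each $F$.

The pair $v$ encloses $2(h_v-1)$ walls, hence $2h_v-1$ cells. Each of
the $h_v-1$ pairs inside it has taken one bead from these cells, and
every other earlier pair encloses a disjoint set of cells. So move $v$
has $(2h_v-1)k-(h_v-1)$ beads to choose from. \qed

\noindent{\it Proof of Theorem \ref{forests}:} Again we may assume
$n\ge1$. A centered game is determined by its sequence of $n$ distinct
beads, which is arbitrary. There are thus $n!\binom{Nk}{n}$ centered
games, and by rotational symmetry a fraction $1/N$ of them are
anchored. By Lemma \ref{third}, $H_n(k)=\frac1N\binom{Nk}{n}$ for every
integer $k\ge n$, and the polynomial identity follows. \qed

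\noindent{\bf Remark:} Du and Liu asked for a direct explanation of the
equality $H_{n,3}(x)=H_n(x)$. The games give one. As in the proof of
Lemma \ref{first}, a $(k,2)$-game is a sequence of $n$ distinct beads
together with a word in $\{0,1,2\}^n$, and it is centered when the word
is $11\cdots1$. Exactly one rotation of any game is anchored. Hence
replacing the word by $11\cdots1$, and then rotating to anchor the
result, is a $3^n$-to-one map from the anchored $(k,2)$-games onto the
anchored centered games. By Lemmas \ref{second} and \ref{third}, these
sets have $3^n n!\,H_{n,3}(k)$ and $n!\,H_n(k)$ elements. This proves
the equality without evaluating either polynomial.

\end{document}
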